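\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lg}{\mathscr{L}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\one}{\mathbf{1}}

\title{A Complete Convex Criterion for\\ Almost Global Stochastic Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that exponential stabilization of an It\^o equation with affinely controlled drift is a convex problem, however degenerate the noise. We introduce convex inequalities for a density and a controller, indexed by $p>0$, whose optimal values converge as $p\to0$ to the best moment decay rate that adapted controls can guarantee. Every smaller rate is achieved, from almost every initial state, by a stationary feedback that is smooth off the origin. For polynomial systems on compact convex sets, and for bilinear systems, the density and the feedback can be taken rational and can be found by semidefinite programming. The Fokker--Planck criterion of [R.~van Handel, {\em SIAM J. Control Optim.}, 45 (2006), pp.~1297--1313] has no such converse: it fails for a stable linear equation. Finally, on compact state spaces or under a recurrence condition at infinity, we prove that asymptotic controllability in probability, with no rate, implies almost global stabilization by smooth feedback. The main tool is the Jacobian of the stochastic flow.
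\end{abstract}

\noindent{\bf Key words.} stochastic stabilization, density functions, stochastic flows, convex optimization

\noindent{\bf AMS subject classifications.} 60H10, 90C22, 93D15, 93E15

\section{Introduction}

Consider the controlled It\^o equation
\begin{equation}\label{eq:sde}
dx_t=\Big(X_0(x_t)+\sum_{a=1}^d u^a_t\,Y_a(x_t)\Big)dt+\sum_{k=1}^mX_k(x_t)\,dW^k_t .
\end{equation}
The classical way to stabilize it is to find a feedback $u$ and a Lyapunov function $V$ with $\Lg^uV<0$, where $\Lg^u$ is the closed loop generator \cite{florchinger}. This method has two defects. The search for $(V,u)$ is not convex, and a smooth solution may fail to exist even though every state can be steered to the origin \cite{brockett}. For deterministic systems Rantzer \cite{rantzer} found a criterion for convergence from {\em almost every} initial state that is convex in the pair $(D,Du)$, where $D$ is a density. Prajna, Parrilo and Rantzer \cite{ppr} turned it into a design method, and van Handel \cite{vanhandel} extended both to (\ref{eq:sde}), where the criterion becomes $(\Lg^u)^*D<0$. His paper ends by asking whether a rational $D$ can always be found when a rational stabilizing feedback exists.

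Behind this lies a more basic question: if a stochastic system can be stabilized at all, by controls that may depend on the whole past, can it be stabilized by solving a convex problem? The Fokker--Planck inequality does not suffice. We will exhibit a mean square stable linear equation in the plane for which it has no nonnegative $C^2$ solution, rational or not.

Our main result is that a different convex inequality does suffice for exponential stabilization. Let $X_\circ$ be the Stratonovich drift, put $z_k=\nabla\cdot(DX_k)$, and define
\begin{equation}\label{eq:A}
\A_p(D,w)=\nabla\cdot(DX_\circ+w\cdot Y)+\frac12\sum_k\nabla\cdot(z_kX_k)-\frac{1+p}{2}\sum_k\frac{z_k^2}{D}.
\end{equation}
The expression $\A_p(D,Du)$ differs from $-(\Lg^u)^*D$ in the sign of the second term and in the presence of the third, which is a Fisher information density. As $\A_p$ is concave, the inequality
\begin{equation}\label{eq:crit}
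p\,\A_p(D,Du)\ge\gamma D
\end{equation}
is convex in $(D,Du)$. We prove (Theorem \ref{thm:main}) that the supremum of the $\gamma$ for which it has a solution $D\asymp|x|^{-q/p}$ converges, as $p\to0$, to the optimal decay rate of $\E|x_t|^q$ over all adapted controls. For polynomial systems on compact convex sets, and for bilinear systems, one may take $D=a(x)/|x|^{2j}$ and $u=c(x)/a(x)$ with polynomials $a,c$, and the resulting sum of squares hierarchy is complete (\S\ref{sec:control}).

Our second result (Theorem \ref{thm:general}) dispenses with rates. On a compact manifold or compact invariant set, asymptotic controllability in probability implies the existence of a smooth feedback under which almost every initial state converges almost surely. The same holds on noncompact spaces under a recurrence condition at infinity. Neither result assumes ellipticity, a bracket condition, or any relation between the noise and the control fields.

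Both results rest on one mechanism. A smooth feedback must interpolate between good controls, and a Lyapunov function may increase in the layers where it does so. We arrange that the flow expands volume in these layers at a proportional rate. A set of positive measure cannot expand indefinitely within a bounded region, so almost every path eventually stops paying for the layers.

Let us describe the closest earlier work. Without noise, asymptotic controllability implies stabilization by discontinuous feedback \cite{clss}, and Rifford \cite{rifford} obtained smooth almost globally stabilizing feedback for driftless systems from stratified semiconcave Lyapunov functions. Converse theorems for densities of a given deterministic vector field are in \cite{rantzer2,monzon}, and their limitations are discussed in \cite{angeli}. For degenerate diffusions, Cesaroni \cite{cesaroni} derives open loop stabilizability from nonsmooth Lyapunov functions. Convex formulations of stochastic control are known in terms of occupation measures \cite{fv}, which give relaxed controls, and for nondegenerate noise \cite{houska} or linearly solvable systems \cite{leong}. We borrow the use of the stochastic flow from \cite{vanhandel}, the blending of controllers by adding densities from \cite{rc}, approximation by piecewise constant controls from \cite{krylov}, and rational approximation on the sphere from \cite{ae}. Relations between the volume growth of a stochastic flow and entropy or Fisher information appear, for other purposes, in \cite{baxendale,bbp}.

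As in \cite{rantzer,vanhandel}, the control enters only through the drift, and we obtain attraction but not Lyapunov stability of the closed loop. The exceptional null set in Theorem \ref{thm:general} cannot be removed. We do not know whether its condition at infinity can be.

We fix notation in \S\ref{sec:not} and collect facts on flows in \S\ref{sec:flow}. In \S\ref{sec:crit} we show that (\ref{eq:crit}) implies almost global stability, and in \S\ref{sec:main} we prove the main result. Controllability without a rate is treated in \S\ref{sec:further}. Examples are given in \S\ref{sec:ex}, and control synthesis is the subject of \S\ref{sec:control}.

\section{Notation}\label{sec:not}

Smooth means $C^\infty$, and $\mu$ is Lebesgue measure (Riemannian volume on a manifold). We fix a nonempty compact convex set $U\subset\R^d$. A {\em control} is a progressively measurable $U$-valued process. A {\em feedback} is a smooth $U$-valued function on the complement of the origin (of the target, in \S\ref{sec:further}). A closed set $S$ is {\em invariant} if solutions starting in $S$ stay in $S$ under every control.

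Vector fields act on functions as derivations. With $u\cdot Y=\sum_au^aY_a$ and $X_\circ=X_0-\frac12\sum_k(\nabla X_k)X_k$ we write
\begin{equation}\label{eq:gen}
\Lg^u=X_\circ+u\cdot Y+\frac12\sum_kX_k^2,\qquad s_k=\nabla\cdot X_k,\qquad
\Lambda^u=\nabla\cdot(X_\circ+u\cdot Y)+\frac12\sum_kX_ks_k .
\end{equation}
These sums run over $k=1\ldots m$. Note that $\Lambda^u$ contains derivatives of the feedback. For a constant $v\in U$ we have $\Lambda^v=\nabla\cdot(X_0+v\cdot Y)-\frac12\sum_k{\rm tr}\,(\nabla X_k)^2$.

The following assumption is in force in \S\S\ref{sec:crit}, \ref{sec:main} and \ref{sec:control}.
\begin{itemize}
\item[(H)] The fields $X_0,\ldots,X_m,Y_1,\ldots,Y_d$ on $\R^n$ are smooth, vanish at $0$, and have bounded derivatives of every order $\ge1$. The state space $S$ is either $\R^n$ or an invariant compact convex set that contains $0$ and has nonempty interior.
\end{itemize}
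For compact $S$ the bounds on derivatives are no restriction, as the fields can be cut off far from $S$. If $Y_a(0)\ne0$, controls of size $O(|x|)$ are covered by using the fields $x^iY_a$ instead, provided $S$ is compact or $Y_a$ is constant. Smooth functions given near $S\setminus\{0\}$ are tacitly extended to $\R^n\setminus\{0\}$.

Under (H), It\^o's rule gives constants $C_r$, independent of the control, with
\begin{equation}\label{eq:mom}
\E\sup_{s\le t}|x_s|^r\le C_re^{C_rt}|x_0|^r\quad(r\in\R),\qquad
\E|x_t-y_t|^r\le e^{C_rt}|x_0-y_0|^r\quad(r>0),
\end{equation}
where $x_t,y_t$ are driven by the same control process. In particular the origin is not reached in finite time.

\section{Stochastic flows}\label{sec:flow}

Consider a closed loop equation with smooth coefficients on a Riemannian manifold, for example $\R^n\setminus\{0\}$. Let $\zeta$ be its lifetime, and for $t<\zeta$ define
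\begin{equation}\label{eq:J}
\log J_t=\int_0^t\Lambda^u(x_s)\,ds+\sum_k\int_0^ts_k(x_s)\,dW_s^k .
\end{equation}
If the coefficients have compact support, then $x_0\mapsto x_t$ is a.s.\ a diffeomorphism with Jacobian determinant $J_t$ \cite[Ch.~4]{kunita}. We need only the following consequence.

\begin{lemma}\label{lem:vol}
{\rm(a)} For measurable $f\ge0$ we have $\int\E_x[J_tf(x_t);\,t<\zeta]\,\mu(dx)\le\int f\,d\mu$.

{\rm(b)} For $\mu$-a.e.\ $x$, almost surely, $\sup\{e^{-\eta t}J_t:t<\zeta,\ x_t\in K\}<\infty$ for every $\eta>0$ and every compact set $K$.
\end{lemma}

\begin{proof}
Cut off the fields outside a relatively compact open set $O$. A change of variables gives (a) with the exit time from $O$ in place of $\zeta$. Now let $O$ increase to the whole space.

For (b) it suffices to fix $\eta$ and $K$. Let $K'$ be a compact neighborhood of $K$ and put $\Xi=\int_0^\zeta e^{-\eta t}J_t\one_{K'}(x_t)\,dt$. By (a), $\E_x\Xi<\infty$ for a.e.\ $x$. There is a $t_0>0$ such that from any $y\in K$, with probability at least $1/2$, we have $x_t\in K'$ and $J_t\ge1/2$ on $[0,t_0]$. Hence $c=\inf_{y\in K}\E_y\Xi>0$. Let $\sigma$ be the first time at which $x_t\in K$ and $e^{-\eta t}J_t\ge L$. The strong Markov property gives $\E_x\Xi\ge cL\,\PP_x[\sigma<\zeta]$. Let $L\to\infty$.
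\end{proof}

We also need a standard approximation of controls, in a form that is uniform in the scale of the initial state. Fix a horizon $\tau$, let $h=\tau/N$, and let $I\subset U$ be a finite $h$-net. A {\em step control} is an $I$-valued control that is constant on each interval $[jh,(j+1)h)$.

\begin{lemma}\label{lem:step}
Let the coefficients of {\rm(\ref{eq:sde})} be globally Lipschitz on $\R^n$. For every control $u$ there is a step control $u'$ such that the corresponding solutions starting at $x$ satisfy
\[
\E\sup_{t\le\tau}|x_t-x_t'|^2\le C\sqrt h\,(c_0+|x|)^2 .
\]
Here $C$ does not depend on $x,u,N$, and $c_0=0$ if all fields vanish at $0$, while $c_0=1$ otherwise.
\end{lemma}

\begin{proof}
On each interval but the first, let $u'$ be a point of $I$ nearest to the average of $u$ over the preceding interval. Then $|\int_s^t(u_r-u_r')\,dr|\le Ch$ for all $s\le t\le\tau$. In the integral $R_t=\int_0^t(u_s-u_s')\cdot Y(x_s)\,ds$, freeze $x_s$ on consecutive blocks of length $\sqrt h$. The supremum of the error has $L^2$ norm at most $Ch^{1/4}(c_0+|x|)$. The frozen integral has $O(h^{-1/2})$ terms, each at most $Ch\sup_s|Y(x_s)|$. Thus $\E\sup_t|R_t|^2\le C\sqrt h(c_0+|x|)^2$, and the inequalities of Doob and Gronwall finish the proof.
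\end{proof}

\section{A convex stability criterion}\label{sec:crit}

The first two terms of (\ref{eq:A}) are linear in $(D,w)$, and $(\int z)^2/\int D\le\int z^2/D$ by the Cauchy--Schwarz inequality. Hence $\A_p$ is positively homogeneous and superadditive: for sums or integrals against a positive measure,
\begin{equation}\label{eq:super}
\A_p\Big(\int D_\alpha\,d\alpha,\int w_\alpha\,d\alpha\Big)\ge\int\A_p(D_\alpha,w_\alpha)\,d\alpha .
\end{equation}
The next lemma gives its probabilistic meaning.

\begin{lemma}\label{lem:ito}
Let $u$ be a feedback, $D>0$ smooth and $V=D^{-p}$. Then $V(x_t)J_t^{-p}$ has drift $(\mathscr{G}^uV)(x_t)J_t^{-p}$, where
\begin{equation}\label{eq:twist}
\mathscr{G}^uV:=\Lg^uV-p\sum_ks_kX_kV+\Big(\frac{p^2}{2}\sum_ks_k^2-p\Lambda^u\Big)V=-\frac{p\,\A_p(D,Du)}{D}\,V .
\end{equation}
In particular, if {\rm(\ref{eq:crit})} holds on $S\setminus\{0\}$, then $e^{\gamma t}V(x_t)J_t^{-p}$ is a supermartingale for every $x_0\in S\setminus\{0\}$.
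\end{lemma}

\begin{proof}
The first expression for the drift follows from (\ref{eq:J}) and It\^o's product rule. For the second, let $Z_t=\log(J_tD(x_t))$. In Stratonovich form,
\[
dZ_t=\frac{\nabla\cdot(DX_\circ+Du\cdot Y)}{D}\,dt+\sum_k\frac{z_k}{D}\circ dW_t^k .
\]
Since $D\,X_k(z_k/D)=\nabla\cdot(z_kX_k)-z_k^2/D$, the It\^o drift of $Z_t$ is $\A_0(D,Du)/D$. So the drift of $e^{-pZ_t}$ is $e^{-pZ_t}$ times $-p\A_0/D+\frac{p^2}{2}\sum_kz_k^2/D^2=-p\A_p/D$. Finally, a positive local supermartingale is a supermartingale.
\end{proof}

Thus (\ref{eq:crit}) is Lyapunov's inequality $\Lg^uV\le-\gamma V$ with a correction that is formally of order $p$. The correction makes the problem convex. It includes the term $-pV\nabla\cdot(u\cdot Y)$, which is of order one where $u$ switches across a layer of width $p$.

\begin{theorem}\label{thm:crit}
Let $p,\gamma>0$, let $u$ be a feedback, and let $D>0$ be smooth on $\R^n\setminus\{0\}$ and integrable on $S\cap\{|x|>1\}$. If {\rm(\ref{eq:crit})} holds on $S\setminus\{0\}$, then $x_t\to0$ a.s.\ for $\mu$-a.e.\ $x_0\in S$.
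\end{theorem}

\begin{proof}
The supermartingale of Lemma \ref{lem:ito} is a.s.\ bounded, so $J_tD(x_t)\ge ce^{\gamma t/p}$ for a random $c>0$. By Lemma \ref{lem:vol}(b) the path eventually leaves every compact subset of $\R^n\setminus\{0\}$ for good. Hence $|x_t|$ tends to $0$ or to $\infty$. The latter is impossible, since $\int_0^\infty e^{-\gamma t/p}J_tD(x_t)\one_{|x_t|>1}\,dt<\infty$ a.s.\ for a.e.\ $x_0\in S$ by Lemma \ref{lem:vol}(a).
\end{proof}

\section{The main result}\label{sec:main}

Fix $q>0$. The {\em optimal rate} $\gamma^*$ is the supremum of those $\gamma\in\R$ for which there is a $C$ with
\[
\inf_{\text{controls}}\E_x|x_t|^q\le Ce^{-\gamma t}|x|^q\qquad\text{for all }x\in S,\ t\ge0 .
\]
It is finite by (\ref{eq:mom}), and $\gamma^*>0$ means that the system is exponentially controllable in the $q$th moment. A {\em $(p,\gamma)$-certificate} consists of a smooth $D>0$ and a feedback $u$ such that, on $S\setminus\{0\}$, inequality (\ref{eq:crit}) holds and $|x|^{q/p}D$ is bounded above and away from zero. By (\ref{eq:super}) the corresponding pairs $(D,Du)$ form a convex cone. Let $\gamma_p$ be the supremum of the $\gamma$ for which this cone is nonempty.

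\begin{theorem}\label{thm:main}
Under {\rm(H)} we have $\lim_{p\to0}\gamma_p=\gamma^*$. More precisely:
\begin{enumerate}
\item If $\gamma<\gamma^*$, then a $(p,\gamma)$-certificate exists for all sufficiently small $p>0$.
\item For each $\gamma\in\R$ there is a $K$, depending only on $\gamma$, $q$ and the system, with the following property. If $(D,u)$ is a $(p,\gamma)$-certificate with $0<p\le1$, then $\gamma^*\ge\gamma-Kp$, and under the feedback $u$, for $\mu$-a.e.\ $x\in S$,
\[
\limsup_{t\to\infty}\frac1t\log\E_x|x_t|^q\le-\gamma+Kp,\qquad
\limsup_{t\to\infty}\frac1t\log|x_t|^q\le-\gamma+Kp\quad\text{a.s.}
\]
\end{enumerate}
\end{theorem}

We first prove two lemmas. The first supplies the densities from which a certificate will be assembled. Let $\mathcal C$ be the class of functions $F$ on $\R^n\setminus\{0\}$ such that $F/|x|^q$ is bounded between positive constants, and such that
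\[
\hat F(r,y)=|r|^{-q}F(ry)
\]
extends to a smooth function on $\R\times(\R^n\setminus\{0\})$, each of whose derivatives is bounded by a polynomial in $|r|,|y|,|y|^{-1}$. This class contains $|x|^q$ and is closed under the power means $(\frac1l\sum_{i=1}^lF_i^{-1/p})^{-p}$. For $v\in U$ put $P_t^vF(x)=\E_x[F(x_t)J_t^{-p}]$, computed with the constant control $v$.

\begin{lemma}\label{lem:semigroup}
If $F\in\mathcal C$, then $P^v_tF\in\mathcal C$, with bounds uniform on bounded time intervals, and the $(r,y)$-derivatives of $\widehat{P^v_tF}$ are continuous in $(t,r,y)$. The function $D_t=(P_t^vF)^{-1/p}$ satisfies
\[
\partial_tD_t=\A_p(D_t,vD_t).
\]
\end{lemma}

\begin{proof}
For a field $X$ with $X(0)=0$ let $X^{[r]}(y)=X(ry)/r=\int_0^1\nabla X(\lambda ry)\,y\,d\lambda$. This is smooth in $(r,y)\in\R\times\R^n$, has derivatives of polynomial growth, and is Lipschitz in $y$ uniformly in $r$. The solution starting at $ry$ is $ry_t$, where $y_t$ solves the equation with the fields $X^{[r]}$ and $y_0=y$. Hence
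\[
\widehat{P_t^vF}(r,y)=\E[\hat F(r,y_t)J_t^{-p}],
\]
where $J_t$ is given by (\ref{eq:J}) with $x_s=ry_s$. The functions $\Lambda^v$ and $s_k$ are bounded with all their derivatives. The $(r,y)$-derivatives of $y_t$ solve linear equations with bounded coefficients and polynomially bounded forcing. So they, and the derivatives of $\log J_t$, have moments of all orders bounded by polynomials in $|r|,|y|$ \cite[\S2.8]{krylov}. The negative moments of $|y_t|$ obey (\ref{eq:mom}) uniformly in $r$. We may therefore differentiate under the expectation, which gives the first assertions. The backward Kolmogorov equation reads $\partial_tP^v_tF=\mathscr{G}^vP^v_tF$, and by (\ref{eq:twist}) this is the equation for $D_t$.
\end{proof}

The second lemma removes the Jacobian from the supermartingale estimate, at the price of averaging over the initial state.

\begin{lemma}\label{lem:average}
For each $\gamma$ there is a $K_0$ such that every $(p,\gamma)$-certificate with $p\le1$ has the following property. For some $C$, all $r>0$, $t\ge0$ and all Borel sets $Q\subset S\cap\{|x|\le2r\}$ of positive measure, the closed loop satisfies
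\[
\frac1{\mu(Q)}\int_Q\E_x|x_t|^q\,dx\le Cr^q\Big(\frac{r^n}{\mu(Q)}\Big)^pe^{-(\gamma-K_0p)t}.
\]
\end{lemma}

\begin{proof}
Write $\bar\E$ for the expectation with $x_0$ uniform on $Q$. Let $R=re^{\kappa t}$ with $\kappa=C_{q+1}+|\gamma|$. By (\ref{eq:mom}),
\[
\bar\E[|x_t|^q;\,|x_t|>R]\le R^{-1}\bar\E|x_t|^{q+1}\le Cr^qe^{-\gamma t}.
\]
On the other hand, H\"older's inequality and Lemmas \ref{lem:ito} and \ref{lem:vol}(a) give
\begin{align*}
\bar\E[|x_t|^q;\,|x_t|\le R]&\le\big(\bar\E[|x_t|^qJ_t^{-p}]\big)^{\frac1{1+p}}\big(R^q\,\bar\E[J_t;\,|x_t|\le R]\big)^{\frac p{1+p}}\\
&\le C\,(r^qe^{-\gamma t})^{\frac1{1+p}}\big(R^{q+n}/\mu(Q)\big)^{\frac p{1+p}} .
\end{align*}
As $r^n/\mu(Q)$ is bounded away from zero, the claim follows with $K_0=|\gamma|+(q+n)\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\em Part 1.} Since $\gamma<\gamma^*$, there is a $\tau>0$ such that from every $x\in S$ some control achieves $\E|x_\tau|^q\le\frac14e^{-\gamma\tau}|x|^q$. By (\ref{eq:mom}) the variables $(|x_\tau|/|x|)^q$ are uniformly integrable over all $x\neq0$ and all controls. Lemma \ref{lem:step} therefore provides $N$ and $I$, independent of $x$, such that from every $x\in S$ some step control achieves
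\begin{equation}\label{eq:half}
\E|x_\tau|^q\le\tfrac12e^{-\gamma\tau}|x|^q .
\end{equation}
From now on $\tau$, $N$, $I$ and $h=\tau/N$ are fixed. We run dynamic programming with the minimum replaced by a power mean:
\[
G_0=|x|^q,\qquad G_{j+1}^{-1/p}=\frac1{|I|}\sum_{v\in I}(P^v_hG_j)^{-1/p}.
\]
Each $G_j$ lies in $\mathcal C$, and $G_{j+1}\le|I|^pP_h^vG_j$ for every $v\in I$. Conditioning successively at the times $jh$ shows that, for every step control,
\[
G_N(x)\le|I|^{pN}\,\E[|x_\tau|^qJ_\tau^{-p}].
\]
Here $J$ is given by (\ref{eq:J}) with $\Lambda^v$ on the intervals where the control equals $v$. The integrands in (\ref{eq:J}) are then bounded, so $\|J_\tau^{-p}-1\|_{L^2}\le Cp$. With (\ref{eq:half}) and the Cauchy--Schwarz inequality we get $G_N\le|I|^{pN}(\frac12e^{-\gamma\tau}+Cp)\,G_0$ on $S\setminus\{0\}$. Thus for all small $p$
\begin{equation}\label{eq:cycle}
G_N\le e^{-\gamma\tau}G_0\qquad\text{on }S\setminus\{0\}.
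\end{equation}

Put $\beta=\gamma/p$ and define
\begin{equation}\label{eq:Dv}
D^v=\sum_{j=0}^{N-1}\int_0^he^{-\beta(jh+s)}(P_s^vG_j)^{-1/p}\,ds,\qquad
D=\sum_{v\in I}D^v,\qquad u=\frac1D\sum_{v\in I}vD^v .
\end{equation}
By Lemma \ref{lem:semigroup}, $D$ is smooth and comparable to $|x|^{-q/p}$. As $U$ is convex, $u$ is a feedback. Using (\ref{eq:super}), Lemma \ref{lem:semigroup} and integration by parts in $s$, we find
\begin{align*}
\A_p(D,Du)&\ge\sum_{j,v}\int_0^he^{-\beta(jh+s)}\,\partial_s(P_s^vG_j)^{-1/p}\,ds\\
&=\beta D+|I|\sum_{j=0}^{N-1}\big(e^{-\beta(j+1)h}G_{j+1}^{-1/p}-e^{-\beta jh}G_j^{-1/p}\big)\\
&=\beta D+|I|\big(e^{-\beta\tau}G_N^{-1/p}-G_0^{-1/p}\big).
\end{align*}
The last term is nonnegative on $S\setminus\{0\}$ by (\ref{eq:cycle}). Hence $(D,u)$ is a certificate.

{\em Part 2.} Apply Lemma \ref{lem:average} with $Q=S\cap\{|x|\le2r\}$ at integer times, and use (\ref{eq:mom}) in between. For every $\eta>0$ we obtain
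\[
\int_Q\E_x\sum_{j\ge0}e^{(\gamma-K_0p-\eta)j}\sup_{j\le t\le j+1}|x_t|^q\,dx<\infty .
\]
Both closed loop estimates follow.

It remains to bound $\gamma^*$, which concerns {\em every} initial state. Let $x\in S\setminus\{0\}$ and $t\ge0$. Put $r=|x|$, $K_1=(C_q+|\gamma|)/q$, $\delta=e^{-K_1t}$ and $Q=\{y\in S:|y-x|<\delta r\}$. As $S$ is $\R^n$ or a convex body, $\mu(Q)\ge c(\delta r)^n$ with $c>0$ depending only on $S$. By Lemma \ref{lem:average} there is a $y\in Q$ whose closed loop solution satisfies
\[
\E|y_t|^q\le Cr^qe^{-(\gamma-Kp)t},\qquad K=K_0+nK_1 .
\]
Now drive the solution from $x$ by the control $u_s=u(y_s)$. By (\ref{eq:mom}), $\E|x_t-y_t|^q\le r^qe^{-|\gamma|t}$. Hence $\E|x_t|^q\le C'|x|^qe^{-(\gamma-Kp)t}$ with $C'$ independent of $x$ and $t$, and so $\gamma^*\ge\gamma-Kp$.

Part 1 gives $\liminf\gamma_p\ge\gamma^*$. If $\gamma>\gamma^*$, part 2 excludes $(p,\gamma)$-certificates for small $p$. A certificate remains one when $\gamma$ is decreased, so $\limsup\gamma_p\le\gamma^*$.
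\end{proof}

\section{Further results}\label{sec:further}

We now drop (H) and all rates. Let $M$ be a connected complete Riemannian manifold with smooth fields $X_\circ,X_k,Y_a$, and consider the Stratonovich equation with generator (\ref{eq:gen}). Let $S\subset M$ be closed and invariant, let $T\subset S$ be a nonempty compact target, and put $\varrho(x)={\rm dist}(x,T)$. Paths are stopped if they hit $T$. We write $x_t\to T$ if this happens or if $\varrho(x_t)\to0$ as $t\to\infty$.

\begin{definition}\label{def:ac}
The system is {\em asymptotically controllable in probability} if, with suprema taken over all controls,
\begin{enumerate}
\item $\sup\PP_x[x_t\to T]=1$ for every $x\in S$;
\item for every $r>0$, $\sup\PP_x[x_t\to T,\ \sup_t\varrho(x_t)<r]\to1$ as $\varrho(x)\to0$ in $S$.
\end{enumerate}
\end{definition}

At infinity we impose a recurrence condition of Foster type.
\begin{itemize}
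\item[(R)] There are $r_0>0$ and smooth $\bar u:M\to U$, $\Psi:M\to[0,\infty)$, with $\Psi\to\infty$ as $\varrho\to\infty$ in $S$, such that $\Lg^{\bar u}\Psi\le-(1+|\Lambda^{\bar u}|+\sum_ks_k^2)$ on $S\cap\{\varrho\ge r_0\}$.
\end{itemize}
If $S$ is compact, (R) holds trivially with $\Psi=0$ and $r_0$ large.

\begin{theorem}\label{thm:general}
Suppose that the system is asymptotically controllable in probability, and that $S$ is compact or {\rm(R)} holds. Then there is a smooth feedback $u:M\setminus T\to U$ under which $x_t\to T$ a.s.\ for $\mu$-a.e.\ $x_0\in S$.
\end{theorem}

The new difficulty is that excursions toward $T$ may have infinite mean duration. The volume they destroy can then outweigh any fixed gain in the switching layers. We will construct a piecewise smooth Lyapunov function, then a feedback whose gain in volume can be prescribed separately at each scale, and finally compare gains and losses along paths. Call a smooth function $f$ {\em strict} at $x$ if $\min_{v\in U}\Lg^vf(x)<0$.

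\begin{lemma}\label{lem:annulus}
Let $0<r_-<r_+$ and let $Q\subset\{r_-\le\varrho<r_+\}$ be compact. Suppose that from each $x\in Q$ some control reaches $\{\varrho<r_-/4\}$ before $\{\varrho\ge r_+\}$ with probability greater than $4/5$. Let $G:M\to[0,1]$ be smooth, with $G=0$ on $\{\varrho\le r_-/2\}$ and $G=1$ on $\{\varrho\ge r_-\}$. Then there are finitely many smooth $f_i\ge0$ such that $F=\min(G,\min_if_i)$ is less than $1/4$ on $Q$, and such that $f_i(x)=F(x)$ implies that $\varrho(x)<r_+$ and that $f_i$ is strict at $x$.
\end{lemma}

\begin{proof}
Let $O=\{\varrho<r_+\}$. By continuous dependence on the initial state and compactness of $Q$, the hypothesis holds with a common time bound $\tau$ and with paths confined to a common compact set $O'\subset O$. Choose a smooth $\chi$ that equals $1$ near $O'$, is positive on $O$ and vanishes elsewhere. The generator $\chi^2\Lg^v$ has the form (\ref{eq:gen}) with compactly supported fields, the noise fields being $\chi X_k$. Let $\Pi^v_s$ be its Markov semigroup. For smooth $f$, the function $\Pi_s^vf(x)$ is smooth in $(s,x)$.

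Embed $M$ in a Euclidean space and apply Lemma \ref{lem:step} to this system. Its paths are equicontinuous in probability. So for suitable $N$ and $I$, from every $x\in Q$ some step control achieves $G(x_{jh})=0$ for some $j\le N$ with probability greater than $7/9$. Choose $\eta>0$ with $2/9+(N+1+\tau)\eta<1/4$. Let $V_0=G+\eta$, and choose smooth functions $V_j$ with
\[
0<V_j-\min\Big(G,\min_{v\in I}\Pi_h^vV_{j-1}\Big)<\eta,\qquad j=1\ldots N.
\]
By backward induction $V_N(x)\le\E\,G(x_\sigma)+(N+1)\eta$ for every step control and every stopping time $\sigma$ with values in $\{0,h,\ldots,Nh\}$. Hence $V_N+\eta\tau<1/4$ on $Q$. Define
\[
f_{j,v,s}=\Pi_s^vV_j+\eta(jh+s),\qquad0\le j<N,\ v\in I,\ 0\le s\le h,
\]
and let $F^*$ be the minimum of $G$ and all these functions. Then $F^*\le V_N+\eta\tau$. Outside $O$ the semigroups act trivially, so there $f_{j,v,s}>G$.

Suppose $f_{j,v,s}(x)=F^*(x)$. The strict lower bound on $V_j$ shows that $s>0$. Since $s$ is a minimizer, $0\ge\partial_sf_{j,v,s}(x)=\chi^2\Lg^vf_{j,v,s}(x)+\eta$. By compactness there is thus an $\varepsilon>0$ such that $\chi^2\Lg^vf_{j,v,s}(x)<0$ whenever $x\in\overline O$ and $f_{j,v,s}(x)\le F^*(x)+\varepsilon$. Now restrict $s$ to a finite set, so fine that the minimum increases by at most $\varepsilon$ on $\overline O$ and stays below $1/4$ on $Q$.
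\end{proof}

\begin{lemma}\label{lem:V}
Under the hypotheses of Theorem \ref{thm:general} there are a locally finite open cover $(O_i)$ of $M\setminus T$, smooth functions $f_i$ on $O_i$, a continuous $\ell>0$ on $M\setminus T$ and $R>r_0$ with the following properties. Put $V(x)=\min\{f_i(x):x\in O_i\}$ for $x\in S\setminus T$.
\begin{enumerate}
\item $V$ is continuous and positive, $V\to0$ as $\varrho\to0$, and $V\to\infty$ as $\varrho\to\infty$.
\item The set $E_i=\{x\in S\cap O_i:f_i(x)=V(x)\}$, on which we call $f_i$ {\em active}, is closed in $M\setminus T$, and $\min_v\Lg^vf_i\le-3\ell$ on $E_i$.
\item On $S\cap\{\varrho\ge R\}$ the only active function is $\Psi$ plus a constant, and $3\ell=1+|\Lambda^{\bar u}|+\sum_ks_k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r_0$ from (R). For $k\ge1$ choose $r_k<r_{k-1}/2$ so small that the supremum in part 2 of Definition \ref{def:ac}, with $r=r_{k-1}$, exceeds $4/5$ when $\varrho(x)\le r_k$. Then Lemma \ref{lem:annulus} applies to $Q_k=S\cap\{r_{k+1}\le\varrho\le r_k\}$ with $r_-=r_{k+1}$ and $r_+=r_{k-1}$. By part 1 of the definition and compactness, it also applies for $k=0$ if $r_{-1}$ is large enough. Call the resulting minima $F_k$.

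Consider $H_k=2^{-k}(1+2F_k)$ on the domain $\{r_{k+1}<\varrho<r_{k-1}\}$ for $k\ge1$, and on $\{\varrho>r_1\}$ for $k=0$. Each $H_k$ is a minimum of finitely many smooth pieces, one of which is the constant $3\cdot2^{-k}$ coming from $G$. Let $V^\circ(x)$ be the minimum of the $H_k$ whose domain contains $x$. We have $H_k\ge2^{-k}$ everywhere and $H_k<\frac32\,2^{-k}$ on $Q_k$. Hence, on $S$,
\[
H_{k+1}<H_k\ \text{ where }\varrho=r_{k+1},\qquad H_{k-1}<3\cdot2^{-k}=H_k\ \text{ where }\varrho=r_{k-1}\quad(k\ge1).
\]
So no piece is active near the boundary of its domain. It follows that $V^\circ$ is continuous on $S\setminus T$ and that the active sets are closed. The same bounds show that the constant piece of $H_k$ is never active for $k\ge1$, and that the constant piece of $H_0$ is active only where $\varrho>r_0$. All other pieces are strict wherever they are active, and this happens only in $\{\varrho<r_{-1}\}$.

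Modify $\Psi\ge0$ so that it vanishes on $\{\varrho\le r_1\}$ and is unchanged near $\{\varrho\ge r_0\}$. Replace each piece $f$ by $\Psi+cf$. For large $c$, compactness of $S\cap\{r_1\le\varrho\le r_{-1}\}$ ensures that the strict active pieces remain strict. The piece $\Psi+3c$ is strict where active, by (R). The active sets are closed and locally finite, so a suitable $\ell$ exists with $R=r_{-1}+1$.
\end{proof}

For a feedback $u$ we measure the failure of $V$ to decrease by
\[
b(x)=\max_{i:\,x\in E_i}\big(\Lg^uf_i(x)+\ell(x)\big)^+,\qquad x\in S\setminus T .
\]
The point of the next lemma is that $g_0$ does not depend on $\Gamma$.

\begin{lemma}\label{lem:feedback}
There is a locally bounded $g_0\ge0$ on $S\setminus T$, equal to $|\Lambda^{\bar u}|$ where $\varrho\ge R+1$, with the following property. For every locally bounded $\Gamma\ge0$ on $S\setminus T$ there is a feedback $u$ with
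\begin{equation}\label{eq:gain}
\Lambda^u\ge\Gamma b-g_0\qquad\text{on }S\setminus T,
\end{equation}
and with $u=\bar u$ and $b=0$ where $\varrho\ge R+1$.
\end{lemma}

\begin{proof}
Cover $S\cap\{0<\varrho\le R\}$ by open sets $N_\alpha$ with compact closure in $\{0<\varrho<R+1\}$, locally finite in $M\setminus T$. As the $E_i$ are closed, we can arrange that $\overline{N_\alpha}\subset O_i$ for every $i$ in the finite set $I_\alpha=\{i:E_i\cap N_\alpha\ne\varnothing\}$.

Fix $\alpha$ and let $\eta=\inf_{N_\alpha}\ell$. For $i\in I_\alpha$ put $\xi_i=-(Y_af_i)_{a=1}^d$, so that $\Lg^vf_i$ depends on $v$ through $-v\cdot\xi_i$. Choose a smooth monotone map $\phi:\R^d\to U$ with $\phi(\xi)\cdot\xi\ge\max_{v\in U}v\cdot\xi-\eta$ on the bounded set of values of the $\xi_i$ on $N_\alpha$. The gradient of $\varepsilon\log\sum_ve^{v\cdot\xi/\varepsilon}$, summed over a fine net in $U$, will do for small $\varepsilon$. On $N_\alpha$ define
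\[
v_i=\phi(\xi_i),\qquad\pi_i=\frac{e^{-\lambda f_i}}{\sum_{j\in I_\alpha}e^{-\lambda f_j}},\qquad u_\alpha=\sum_{i\in I_\alpha}\pi_iv_i,\qquad\Delta_{ij}=(v_i-v_j)\cdot(\xi_i-\xi_j)\ge0 .
\]
Since $(Y_a\pi_i)_a=\lambda\pi_i(\xi_i-\sum_j\pi_j\xi_j)$, we have
\begin{equation}\label{eq:div}
\nabla\cdot(u_\alpha\cdot Y)=\sum_i\pi_i\,\nabla\cdot(v_i\cdot Y)+\frac\lambda2\sum_{i,j}\pi_i\pi_j\Delta_{ij}.
\end{equation}
The first sum is at least $-C_\alpha$, with $C_\alpha$ independent of $\lambda$.

Let $f_i$ be active at $x\in N_\alpha$. Then $\pi_i(x)\ge1/|I_\alpha|$. By near optimality of $\phi$ we have $\Lg^{v_i}f_i\le-3\ell+\eta$ and $(v_i-v_j)\cdot\xi_i=\Delta_{ij}+(v_i-v_j)\cdot\xi_j\le\Delta_{ij}+\eta$. Therefore, at $x$,
\[
\Lg^{u_\alpha}f_i+\ell=\Lg^{v_i}f_i+\ell+\sum_j\pi_j(v_i-v_j)\cdot\xi_i\le\sum_j\pi_j\Delta_{ij}.
\]
The last term of (\ref{eq:div}) is at least $\lambda\pi_i\sum_j\pi_j\Delta_{ij}$. Taking $\lambda=1+|I_\alpha|\sup_{N_\alpha\cap S}\Gamma$, we obtain $\nabla\cdot(u_\alpha\cdot Y)\ge\Gamma b_\alpha-C_\alpha$ on $N_\alpha\cap S$, where $b_\alpha$ is the function $b$ for $u_\alpha$.

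Add to the cover the complement $N_\infty$ of $S\cap\{\varrho\le R\}$, with $u_\infty=\bar u$. There $b_\infty=0$ by (R). Let $u=\sum_\alpha\chi_\alpha u_\alpha$ for a fixed partition of unity subordinate to the cover. Then $b\le\sum_\alpha\chi_\alpha b_\alpha$ by convexity, and
\[
\nabla\cdot(u\cdot Y)=\sum_\alpha\chi_\alpha\nabla\cdot(u_\alpha\cdot Y)+\sum_\alpha(u_\alpha\cdot Y)\chi_\alpha .
\]
As $U$ is bounded, the last sum has a local bound independent of $\Gamma$. This gives (\ref{eq:gain}).
\end{proof}

The last lemma says that a process which keeps returning from deep levels must have been pushed there, by an amount that controls what it spent there. Let $a_k=2^{-k^2}$ for $k\ge0$.

\begin{lemma}\label{lem:deep}
Let $Z>0$, $A$, $B$ be continuous adapted processes on $[0,\zeta)$, with $A,B$ nondecreasing and $A_0=B_0=0$, such that $Z+A-B$ is a local supermartingale. Put $A^k_t=\int_0^t\one_{Z\le a_k}dA$ and $B^k_t=\int_0^t\one_{Z\le a_k}dB$. Then almost surely:
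\begin{enumerate}
\item $\sup_t(A_t^k-2B_t^k)<\infty$ for every $k$;
\item for all large $k$, $A_t^k\le(2k+2)B_t^{k-1}$ at every $t$ with $Z_t\ge a_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Tanaka's formula, $Z\wedge a_k+A^k-B^k$ is a local supermartingale. As $a_k+Z\wedge a_k$ lies in $[a_k,2a_k]$, the product rule shows that
\[
(a_k+Z\wedge a_k)\exp\big((A^k-2B^k)/2a_k\big)
\]
is one too. The maximal inequality gives $\PP[\sup_t(A_t^k-2B_t^k)>2a_ky]\le2e^{-y}$. This proves part 1. By the Borel--Cantelli lemma it also shows that $A^k\le2B^k+2ka_k$ at all times, for all large $k$.

Let $\sigma_k$ be the first time that $Z\le a_k$, and $\sigma_k'$ the next time that $Z\ge a_{k-1}$. From $\sigma_k$ until $B$ has increased by $a_k$, the process $Z+a_k-(B-B_{\sigma_k})$ is a nonnegative local supermartingale with initial value at most $2a_k$. Hence
\[
\PP[\sigma_k'<\zeta,\ B_{\sigma_k'}-B_{\sigma_k}<a_k]\le2a_k/a_{k-1},
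\]
which is summable. Now let $k$ be large and $Z_t\ge a_{k-1}$. Either $t<\sigma_k$ and $A_t^k=0$, or $t\ge\sigma'_k$ and $B_t^{k-1}\ge a_k$. In both cases part 2 follows, as $B^k\le B^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $g=g_0+1+\frac12\sum_ks_k^2$. By Lemmas \ref{lem:V} and \ref{lem:feedback} there are constants $c_k\ge1$ with $g\le c_k\ell$ on $\{V>a_{k+1}\}$ for $k\ge0$. Let $u$ be the feedback of Lemma \ref{lem:feedback} for the locally bounded function
\[
\Gamma=3c_0+\sum_{k\ge1}(2k+2)\,c_k\,\one_{V\le a_{k-1}} .
\]
Consider the closed loop on $M\setminus T$, started at $x\in S\setminus T$. Since $\Lg^u\Psi$ is bounded above on $S\setminus T$, the path cannot escape to infinity in finite time. So $\zeta<\infty$ implies $x_t\to T$. Put
\[
Z_t=V(x_t),\qquad A_t=\int_0^t\ell(x_s)\,ds,\qquad B_t=\int_0^tb(x_s)\,ds .
\]
Locally $Z$ is a minimum of finitely many It\^o processes. By Tanaka's formula its finite variation part is the drift of an active one, minus nondecreasing local time terms. Hence $Z+A-B$ is a local supermartingale.

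For integers $L\ge1$ let $\tau_L=\zeta\wedge\inf\{t:B_t\ge L\}$. Up to $\tau_L$, the process $Z+A-B+L$ is nonnegative. It therefore converges, and
\begin{equation}\label{eq:EA}
\E_xA_{\tau_L}\le V(x)+L .
\end{equation}
If $B$ is bounded, it follows that $A$ is bounded and that $Z$ converges. The limit must be $0$. Otherwise the path would stay in a compact subset of $S\setminus T$, giving $\zeta=\infty$ and $A_\infty=\infty$. Thus on the event $\mathcal B=\{x_t\not\to T\}$ we have $\tau_L<\zeta=\infty$ for every $L$.

Next we bound the Jacobian from below. Let $N_t$ be the stochastic integral in (\ref{eq:J}). The positive local martingale $\exp(-N-\frac12\langle N\rangle)$ is a.s.\ bounded. Together with (\ref{eq:gain}) this gives, with a finite random constant $C$,
\begin{align*}
\log J_t-t&\ge\int_0^t\Gamma(x_s)\,dB_s-\int_0^tg(x_s)\,ds-C\\
&\ge c_0\Big(3B_t-\int_0^t\one_{Z>a_1}dA\Big)+\sum_{k\ge1}c_k\big((2k+2)B_t^{k-1}-A_t^k\big)-C .
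\end{align*}
Fix $a\in(0,a_1]$ and consider only times with $Z_t\ge a$. By Lemma \ref{lem:deep}, the terms of the last sum are nonnegative beyond a random index that does not depend on $t$, and each earlier term is bounded below. Hence
\begin{equation}\label{eq:lower}
\log J_t-t\ge c_0\Big(3B_t-\int_0^t\one_{Z>a_1}dA\Big)-C_a\qquad\text{whenever }Z_t\ge a .
\end{equation}

On $\mathcal B$ choose $a\in(0,a_1]$ with $a<\limsup_tZ_t$, and let $t_L$ be the first time $t\ge\tau_L$ with $Z_t\ge a$. As $b$ vanishes where $\varrho\ge R+1$, we have $\varrho(x_{\tau_L})\le R+1$. So all the points $x_{t_L}$ lie in one compact subset of $S\setminus T$. For a.e.\ $x$, Lemma \ref{lem:vol}(b) then shows that $\log J_{t_L}-t_L$ is a.s.\ bounded above in $L$. Since $Z<a_1$ on $[\tau_L,t_L)$, (\ref{eq:lower}) implies that $3L-A_{\tau_L}$ is bounded above. Thus $A_{\tau_L}>2L$ for all large $L$, a.s.\ on $\mathcal B$. By Fatou's lemma and (\ref{eq:EA}),
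\[
\PP_x[\mathcal B]\le\liminf_{L\to\infty}\PP_x[A_{\tau_L}>2L]\le\tfrac12\qquad\text{for a.e.\ }x\in S\setminus T .
\]
By Lemma \ref{lem:vol}(a), for a.e.\ $x$ the path a.s.\ avoids the exceptional null set at all integer times. The Markov property gives $\PP_x[\mathcal B\mid\mathcal F_j]\le1/2$ for all integers $j$. These conditional probabilities converge to $\one_{\mathcal B}$, so $\PP_x[\mathcal B]=0$.
\end{proof}

\section{Examples}\label{sec:ex}

{\em Example 1.} The linear equation
\[
dx_t=-x_t\,dt+x_t\,dW_t,\qquad dy_t=-2y_t\,dt
\]
satisfies $\E(x_t^2+y_t^2)\le e^{-t}(x_0^2+y_0^2)$. Nevertheless, no nonnegative $D\in C^2(\R^2\setminus\{0\})$ has $\Lg^*D<0$ a.e. This answers the closing question of \cite{vanhandel} in the negative.

Suppose that such a $D$ exists. The function $\psi(x)=x^{3/2}\sin\log x$ is positive on $(1,e^\pi)$, vanishes at the endpoints, and solves $\frac12x^2\psi''-x\psi'=-\frac{13}8\psi$. Put $g(y)=\int_1^{e^\pi}\psi(x)D(x,y)\,dx\ge0$. Integration by parts gives, for a.e.\ $y$,
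\[
0>\int_1^{e^\pi}\psi\,\Lg^*D\,dx=2(yg)'-\tfrac{13}8g-\tfrac12\big[\psi'x^2D\big]_{x=1}^{x=e^\pi}\ge2(yg)'-\tfrac{13}8g .
\]
So $y^{3/16}g(y)$ is strictly decreasing for $y>0$. But it is nonnegative and tends to $0$ as $y\to0$, a contradiction.

In contrast, Theorem \ref{thm:crit} applies with $D=(x^2+y^2)^{-2}$, $p=1/2$ and $\gamma=1/8$. Indeed $s_1=1$ and $\Lambda=-7/2$, so (\ref{eq:twist}) gives $\mathscr{G}(x^2+y^2)=-\frac18x^2-\frac{17}8y^2$.

\medskip
{\em Example 2.} On the circle $\R/2\pi\mathbb Z$, with $T=\{0\}$ and $U=[-1,1]$, consider
\[
d\theta_t=(-\sin\theta_t+\tfrac12u_t)\,dt+\sigma(\theta_t)\,dW_t,
\]
where $\sigma$ is smooth with compact support in $(0,\pi/2)$. Use the control $-1$ from $\theta_0\in(0,\pi]$. The path stays in $[0,\pi]$ and $\theta_t+t/2$ is a supermartingale until $T$ is hit, so $T$ is hit a.s. From $(\pi,2\pi)$ use the control $+1$. Near $T$ these paths are monotone, so Theorem \ref{thm:general} applies.

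For any continuous feedback, however, the drift is negative at $\pi/2$ and positive at $3\pi/2$. The closed loop thus has an equilibrium between these points. The exceptional set in Theorem \ref{thm:general} is therefore unavoidable.

\section{Application to control synthesis}\label{sec:control}

In \cite{ppr,vanhandel} one searches for a density $a(x)/b(x)^j$ and a feedback $c(x)/a(x)$, and the denominator $b$ has to be guessed. For the criterion (\ref{eq:crit}), the choice $b=|x|^2$ suffices in the following cases.

\begin{theorem}\label{thm:rational}
Assume {\rm(H)}, and suppose that $S$ is compact, or that $S=\R^n$ and all fields are linear. Let $\gamma<\gamma^*$. For every sufficiently large integer $\nu$ there is a $(p,\gamma)$-certificate with $p=q/2\nu$ of the form
\[
D(x)=\frac{a(x)}{|x|^{2j}},\qquad u(x)=\frac{c(x)}{a(x)},
\]
where $j$ is an integer and $a$ and the components of $c$ are polynomials.
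\end{theorem}

\begin{proof}
Take the certificate (\ref{eq:Dv}) for some $\gamma'\in(\gamma,\gamma^*)$. By Lemma \ref{lem:semigroup}, $\rho_v(r,\theta)=r^{2\nu}D^v(r\theta)$ extends to a smooth positive function on $\R\times\mathbb S^{n-1}$ that is even under $(r,\theta)\mapsto(-r,-\theta)$. In the coordinates $x=r\theta$, a field $X$ with $X(0)=0$ acts by
\begin{equation}\label{eq:lift}
r^{2\nu}X(r^{-2\nu}\rho)=\omega\,(r\partial_r\rho-2\nu\rho)+(X^{[r]}(\theta)-\omega\theta)\cdot\nabla_\theta\rho,\qquad\omega=\theta\cdot X^{[r]}(\theta).
\end{equation}
These coefficients are smooth across $r=0$. Hence, on any compact set $[-R,R]\times\mathbb S^{n-1}$, the function $r^{2\nu}\A_p(\sum_vD^v,\sum_vvD^v)$ depends continuously, in the uniform norm, on the positive functions $\rho_v\in C^2$.

If $S$ is compact, choose $R$ with $S\subset\{|x|<R\}$, approximate each $\rho_v$ in $C^2$ by a polynomial in $(r,\theta)$, and take its even part. In the linear case $\rho_v$ does not depend on $r$, and we use polynomials in $\theta$ alone. For a close approximation the new $\rho_v$ are positive, so the new $u$ is $U$-valued, and $r^{2\nu}(p\A_p-\gamma D)$ is bounded below by a positive constant on $S\setminus\{0\}$. Finally, an even monomial $r^i\theta^\alpha$ equals $|x|^{i-|\alpha|}x^\alpha$ with $i-|\alpha|$ even. This gives the stated form.
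\end{proof}

Suppose in addition that the fields are polynomial near $S$, that $S$ is semialgebraic, and that $U$ is a polytope. We take as unknowns even polynomials $\rho_v(r,\theta)$, one for each vertex $v$ of $U$, and put $\rho=\sum_v\rho_v$, $D=r^{-2\nu}\rho$ and $w=r^{-2\nu}\sum_vv\rho_v$. By (\ref{eq:lift}),
\[
\hat z_k=r^{2\nu}z_k,\qquad
\Theta=r^{2\nu}\Big(\nabla\cdot(DX_\circ+w\cdot Y)+\frac12\sum_k\nabla\cdot(z_kX_k)\Big)-\frac\gamma p\,\rho
\]
are polynomials that depend linearly on the unknowns. So is
\[
\Phi(r,\theta,\eta)=\eta_0^2\,\Theta+\frac{1+p}2\sum_k(\eta_k^2\rho-2\eta_0\eta_k\hat z_k),\qquad\eta\in\mathbb S^m .
\]
Minimizing over $\eta_k/\eta_0$ shows that, where $\rho>0$, strict inequality in (\ref{eq:crit}) is equivalent to $\Phi>0$ for all $\eta$.

Let $\hat S$ be the closure of $\{(r,\theta):r>0,\ r\theta\in S\}$. In the linear case drop the variable $r$ and let $\hat S=\mathbb S^{n-1}$. Then $\hat S\times\mathbb S^m$ is compact and semialgebraic, hence a finite union of sets $\{g_1\ge0,\ldots,g_l\ge0\}$ with polynomial $g_i$ \cite[Thm.~2.7.2]{bcr}. We include among the $g_i$ one that defines a large ball. By Putinar's theorem \cite{putinar}, a polynomial that is strictly positive on such a set equals $\sigma_0+\sum_i\sigma_ig_i$ with sums of squares $\sigma_i$. Consider the following semidefinite feasibility problem:
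\begin{quote}
$({\rm P}_{\nu,\gamma,N})$\quad Find even polynomials $\rho_v$ of degree at most $N$ such that $\Phi-1$ and all $\rho_v-1$ have such a representation, of degree at most $N$, on each of these sets.
\end{quote}

\begin{corollary}
Every solution of $({\rm P}_{\nu,\gamma,N})$ gives a rational $(q/2\nu,\gamma)$-certificate. If $\gamma<\gamma^*$, then for every large $\nu$ the problem is feasible for all large $N$. If $\gamma>\gamma^*$, then for every large $\nu$ it is infeasible for all $N$.
\end{corollary}

\begin{proof}
The first claim follows from the construction, and the third from Theorem \ref{thm:main}. For the second, include the vertices of $U$ in the net $I$ and take the polynomials from the proof of Theorem \ref{thm:rational}. Write each $v\in I$ as a convex combination of vertices and regroup, which leaves $D$ and $w$ unchanged. Then $\Phi$ and the $\rho_v$ are strictly positive on $\hat S\times\mathbb S^m$. Multiply them by a large constant and apply Putinar's theorem.
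\end{proof}

{\em Remark.} We obtain no bound on $\nu$ or $N$. The corollary guarantees that the search succeeds for any rate below the optimal one, but says nothing about its cost.

\end{document}
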